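# The 2d-Ising model near criticality: a short proof of the FK-percolation estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerf and Messikh proved three large deviation estimates for the slightly supercritical FK-Ising model in a large planar box. We give a short proof of all three. The influence of the boundary conditions is controlled by one application of the concavity of the magnetization, and no mixing estimate, surgery or renormalization is needed. The condition $n>c(p-p_c)^{-a}$ with $a>5$ is relaxed to $a>1$.

## 1. Introduction

This paper concerns the estimates that underlie coarse graining when the temperature tends to its critical value. At a fixed low temperature, phase coexistence in the planar Ising model was first analysed through contours [8]. Pisztora [21] later developed a block method for the FK-representation, which Couronné and Messikh [7] adapted to the plane. The method requires that a large box contain, with high probability, one dominant cluster of the right density. Cerf and Messikh [5] proved this in a joint limit where the box grows and $p\downarrow p_c$. Their theorems have been applied to the near-critical Wulff crystal [6] and to self-organized criticality [11].

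The difficulty is to make the estimates uniform in the boundary conditions while keeping a rate proportional to $p-p_c$. The proof in [5] starts from exact results on the two-point function in both phases. It then goes through large deviations for the subcritical boundary cluster, a surgery due to Barbato, an adaptation of Alexander's weak mixing theory [1], and a renormalization. Near-critical crossing estimates have since been obtained by Duminil-Copin, Garban and Pete [9], using the fermionic observable, and by Duminil-Copin and Manolescu [10], using couplings. These works reach much further, but their proofs are long. We use none of these results.

Our starting point is that the worst boundary condition is, for the dual Ising model, a magnetic field on the boundary. The magnetization is concave in this field, so it lies below its tangent at zero field. The slope of the tangent is a sum of two-point functions with *free* boundary conditions. The decay of the latter has a one-page proof, which we include. The rest is planar duality, monotonicity and Hoeffding's inequality.

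The tangent bound is a classical use of the GHS inequality [13], and the Simon–Lieb inequality [23, 19] gives a bound of the same form. The closest earlier argument is the appendix of [5] which, following [4], combines GHS with an interpolation in a boundary field. It yields a pointwise bound of this type, but that bound is used there only to estimate a mean density. Our contribution is to show that it can replace the whole mixing analysis, and to give short derivations of the density estimates from it.

### 1.1. Statement of the main results

We work with $q=2$ and $p_c<p<1$, where $p_c=\sqrt2/(1+\sqrt2)$. We write $\theta=\theta(p)$ for the density of the infinite cluster and
$$\varepsilon=p-p_c\in(0,\,0.42).$$
Let $\Lambda(n)=(-n/2,n/2]^2\cap\mathbb Z^2$ and $\widetilde\Lambda(n)=(-6n/10,6n/10]^2\cap\mathbb Z^2$. The set of FK-measures on $\Lambda$ with arbitrary partially wired boundary conditions is denoted by $\mathcal{FK}(\Lambda,p)$.

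A cluster of a box is *crossing* if it meets the four sides. Let $U(\Lambda)$ be the event that $\Lambda$ has a crossing cluster $C^*$, which is then unique. Let $R(\Lambda,M)$ be the event that $U(\Lambda)$ occurs, that $C^*$ contains every open path of $\Lambda$ of Euclidean diameter at least $M$, and that $C^*$ crosses every sub-box of diameter at least $M$. Sub-boxes are squares, although the proof covers all rectangles with at least $M/10$ rows and $M/10$ columns.

**Theorem 1.** *Let $n\ge2$. If*
$$\frac{100\log n}{\varepsilon}\le M\le n,\tag{1}$$
*then*
$$\forall\,\Phi\in\mathcal{FK}(\widetilde\Lambda(n),p)\qquad \log\Phi[R(\Lambda(n),M)^c]\le-\varepsilon M/5 .$$
*For every $a>1$ there is $c=c(a)$ such that $n>c\,\varepsilon^{-a}$ implies*
$$\forall\,\Phi\in\mathcal{FK}(\widetilde\Lambda(n),p)\qquad \log\Phi[U(\Lambda(n))^c]\le-\varepsilon n/5 .$$

This is Theorem 1 of [5], with explicit constants and with $a>1$ in place of $a>5$.

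We turn to deviations of the density from above. Let $M_\Lambda=|\{x\in\Lambda:x\leftrightarrow\partial\Lambda\}|$, let $\Phi^w_\Lambda$ be the wired measure, and set
$$W(\Lambda,\delta)=\{M_\Lambda\le(1+\delta)\theta|\Lambda|\},$$
$$m_{\sup}(\delta,p)=\inf\big\{m\ge1:\ \forall n\ge m\quad\Phi^w_{\Lambda(n)}[M_{\Lambda(n)}]\le(1+\delta/2)\theta n^2\big\}.$$

**Theorem 2.** *Let $\delta>0$. If $n\ge m_{\sup}(\delta,p)$, then*
$$\log\Phi^w_{\Lambda(n)}[W(\Lambda(n),\delta)^c]\le-\frac18\Big(\frac{\delta\theta n}{m_{\sup}(\delta,p)}\Big)^2.\tag{2}$$
*Moreover $m_{\sup}(\delta,p)\le C(\delta)\,\varepsilon^{-9/8}\log(1/\varepsilon)$. In particular, if $a>9/8$, $c>0$ and $p\downarrow p_c$ with $n>c\,\varepsilon^{-a}$, then*
$$\lim_{n,p}\frac{1}{\varepsilon^{2a+1/4}n^2}\log\Phi^w_{\Lambda(n)}[W(\Lambda(n),\delta)^c]=-\infty .$$

Theorem 2 of [5] has $1/16$ in place of $1/8$, and $a>5/4$. Its hypothesis $n>8m_{\sup}/\delta$ implies ours when $\delta\le8$. For very large $\delta$ that hypothesis allows boxes smaller than $m_{\sup}$, for which the inequality can be false. An example is given in Section 4.

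For deviations from below, let $V(\Lambda,\delta)=U(\Lambda)\cap\{|C^*|\ge(1-\delta)\theta|\Lambda|\}$. When $\delta\ge1$ this is just $U(\Lambda)$, which Theorem 1 covers.

**Theorem 3.** *Let $n\ge2$ and $0<\delta\le1$. If $M$ satisfies (1) and $M\le\delta n/30$, then*
$$\sup_{\Phi\in\mathcal{FK}(\widetilde\Lambda(n),p)}\Phi[V(\Lambda(n),\delta)^c]\le\exp\Big(-\frac{\varepsilon M}5\Big)+\exp\Big(-\frac{\delta^2\theta^2n^2}{18M^2}\Big).\tag{3}$$
*For $a>1$ and $0<\alpha<1$ there is $c=c(a,\alpha)$ such that $n^\alpha\varepsilon^a>c$ implies, for all $0<\delta\le1$,*
$$\sup_{\Phi\in\mathcal{FK}(\widetilde\Lambda(n),p)}\Phi[V(\Lambda(n),\delta)^c]\le\exp\Big(-\frac{\delta\varepsilon n^\alpha}{150}\Big)+\exp\Big(-\frac{\delta^2}4\varepsilon^{1/4}n^{2-2\alpha}\Big).\tag{4}$$
*If also $\alpha<(1+\frac1{8a})^{-1}$, then for fixed $\delta$ the right side tends to $0$ as $n\to\infty$ in this regime.*

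Inequality (4) is Theorem 3 of [5], again with $a>1$ in place of $a>5$.

### 1.2. Organisation of the paper

Section 2 lists the classical facts that we use. Section 3 contains the estimates that are uniform in the boundary conditions, and Section 4 deduces the theorems. The bound on the two-point function is proved in Appendix A.

## 2. Preliminaries

The facts in Sections 2.1 and 2.2 can be found in [14, Chapters 1–6].

### 2.1. The FK-representation

A rectangle $\Lambda$ is a product of two finite intervals of $\mathbb Z$, with its nearest neighbour edges. Its boundary $\partial\Lambda$ consists of its sites that have a neighbour outside. Given a partition $\pi$ of $\partial\Lambda$, the associated FK-measure gives $\omega$ a weight proportional to
$$2^{\mathrm{cl}^\pi(\omega)}\prod_e p^{\omega(e)}(1-p)^{1-\omega(e)},$$
where $\mathrm{cl}^\pi$ counts the clusters after the sites of each class of $\pi$ have been identified. The partition into singletons gives the free measure $\Phi^f_\Lambda$, and the partition with one class gives $\Phi^w_\Lambda$. The symbol $\leftrightarrow$ refers to open paths and ignores the wiring.

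These measures satisfy the FKG inequality. They also have the Markov property: given the edges outside a set, the edges of the set follow the FK-measure with the induced wiring. Consequently, if $B\subset\Lambda$ are rectangles, $\Phi\in\mathcal{FK}(\Lambda,p)$ and $Y$ is an increasing function of the edges of $B$, then
$$\Phi^f_B[Y]\le\Phi[Y\mid\text{edges not in }B]\le\Phi^w_B[Y].\tag{5}$$
In particular
$$\forall x\in B\qquad\Phi[x\leftrightarrow\partial\Lambda]\le\Phi^w_B[x\leftrightarrow\partial B].\tag{6}$$
We set $Q_r=[-r,r]^2\cap\mathbb Z^2$ and $\theta_r=\Phi^w_{Q_r}[0\leftrightarrow\partial Q_r]$. The sequence $\theta_r$ decreases to $\theta$.

### 2.2. Planar duality

Dual sites are the points of $\mathbb Z^2+(1/2,1/2)$. A dual edge is open when the edge it crosses is closed. If a rectangle has no open left-right crossing, then an open dual path runs through it from just below its bottom row to just above its top row. A left-right crossing and a top-bottom crossing of a rectangle always share a site.

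The dual graph of a rectangle $B$ has one vertex for each bounded face and one outer vertex. Under $\Phi^f_B$, the dual configuration follows the FK-measure on this graph with parameter $\widehat p=2(1-p)/(2-p)$. By the Edwards–Sokal coupling, two vertices $y,z$ of this graph are connected with probability $\langle\sigma_y\sigma_z\rangle$. Here the bracket is the Ising expectation on the dual graph at the inverse temperature $\beta$ given by
$$e^{-2\beta}=1-\widehat p=\frac p{2-p}.$$
Note that $\beta<1/2$. We define $K$ by $e^{-2K}=1-p$, so that $\tanh K=e^{-2\beta}$, and we put
$$\mu=2(K-\beta)=\log\frac{p}{(1-p)(2-p)}\ \ge\ 4\varepsilon.\tag{7}$$
The inequality holds because $\mu$ vanishes at $p_c$ and $d\mu/dp\ge\frac1p+\frac1{1-p}\ge4$.

### 2.3. Preliminary results on the 2d-Ising model

For a finite graph $S$, let $\langle\cdot\rangle_{S,h}$ be the expectation for the weights $\exp(\beta\sum_{\{z,z'\}}\sigma_z\sigma_{z'}+\sum_zh_z\sigma_z)$, the first sum being over the edges of $S$. We omit $h$ when it is zero.

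**2.3.1. Correlation inequalities.** By the Griffiths inequalities [12, Chapter 3], zero-field two-point functions increase with the graph and satisfy $\langle\sigma_x\sigma_z\rangle_S\ge\langle\sigma_x\sigma_y\rangle_S\langle\sigma_y\sigma_z\rangle_S$.

The GHS inequality [13] states that $\partial^2\langle\sigma_y\rangle_{S,h}/\partial h_z\partial h_{z'}\le0$ when all the fields are nonnegative. Thus, for $h\ge0$, the function $t\mapsto\langle\sigma_y\rangle_{S,th}$ is concave on $[0,1]$. It vanishes at $0$, so its value at $1$ is at most its slope at $0$:
$$\langle\sigma_y\rangle_{S,h}\le\sum_{z\in S}h_z\langle\sigma_y\sigma_z\rangle_S.\tag{8}$$

**2.3.2. The two-point function.** The next bound is classical, since $\mu$ is Onsager's inverse correlation length [20] (see also [2]). Appendix A gives a direct proof.

**Proposition 4.** *For every rectangle $S$ and all $y,z\in S$, we have $\langle\sigma_y\sigma_z\rangle_S\le e^{-\mu|y-z|_\infty}$.*

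**2.3.3. The magnetization.** The Onsager–Yang formula [24, 3] reads $\theta^8=1-(\sinh2K)^{-4}$. The function $\sinh 2K=\frac12\big(\frac1{1-p}-(1-p)\big)$ equals $1$ at $p_c$ and has derivative at least $1$ in $p$. Hence
$$\theta^8\ge1-(1+\varepsilon)^{-2}\ge\varepsilon.\tag{9}$$
As in [5], this serves only to convert powers of $\theta$ into powers of $\varepsilon$.

## 3. Boundary conditions near criticality

### 3.1. Control of the dual connections

For a dual site $y$ and an integer $r\ge1$, let $D(y,r)$ be the event that an open dual path joins $y$ to a dual site at $\ell^\infty$-distance $r$. It is decreasing, and it depends only on the edges of the square $B=\{x\in\mathbb Z^2:|x-y|_\infty<r\}$.

**Proposition 5.** *For every FK-measure $\Phi$ on a rectangle containing $B$,*
$$\Phi[D(y,r)]\le25\,r\,e^{-4\varepsilon r}.$$

*Proof.* By (5) we may take $\Phi=\Phi^f_B$. The bounded faces of $B$ form a square $S$ of $(2r-1)^2$ dual sites centred at $y$. The event $D(y,r)$ says that $y$ is connected to the outer vertex, so its probability is the correlation of the two corresponding spins.

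By symmetry we may fix the outer spin to be $+1$. The correlation becomes $\langle\sigma_y\rangle_{S,h}$, where $h_z$ is $\beta$ times the number of edges from $z$ to the outer vertex. There are $4(2r-1)$ such edges, and each starts at distance $r-1$ from $y$. By (8), Proposition 4 and (7),
$$\Phi^f_B[D(y,r)]\le4(2r-1)\beta\,e^{-4\varepsilon(r-1)}\le25\,r\,e^{-4\varepsilon r}.\qquad\square$$

Let $G(\Lambda,r)$ be the event that every rectangle in $\Lambda$ with at least $r$ rows has an open left-right crossing, and that every rectangle in $\Lambda$ with at least $r$ columns has an open top-bottom crossing.

**Corollary 6.** *Let $\Lambda$ be a square of $n^2$ sites and let $1\le r\le n$. If $\Phi$ is an FK-measure on a rectangle containing all the sites within $\ell^\infty$-distance $r$ of $\Lambda$, then*
$$\Phi[G(\Lambda,r)^c]\le100\,n^3e^{-4\varepsilon r}.$$

*Proof.* If one of these crossings is missing, duality shows that $D(y,r)$ occurs for one of the $(n+1)^2\le4n^2$ dual sites $y$ at $\ell^\infty$-distance $1/2$ from $\Lambda$. Apply Proposition 5 to each of them. $\square$

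### 3.2. Control of the mean density

One circuit argument bounds the local density from both sides.

**Proposition 7.** *Let $0<\delta\le1$ and let $r$ be an integer such that*
$$r\ge r_0:=\frac1\varepsilon\log\frac{40000}{\delta\varepsilon^3}.$$
*Then*
$$\Phi^f_{Q_{5r}}[0\leftrightarrow\partial Q_{4r}]\ge(1-\delta/5)\theta\qquad\text{and}\qquad\theta_{2r}\le(1+\delta/4)\theta .$$

*Proof.* Let $\Phi\in\mathcal{FK}(Q_{5r},p)$. By Corollary 6 and the bound $re^{-\varepsilon r}\le1/(e\varepsilon)$,
$$\Phi[G(Q_{4r},r)^c]\le100(9r)^3e^{-4\varepsilon r}\le\eta_r:=4000\,\varepsilon^{-3}e^{-\varepsilon r}.$$
On $G(Q_{4r},r)$, the rectangle $[-2r,2r]\times[r+1,2r]$ and its three rotations are crossed lengthwise. Hence $Q_{2r}\setminus Q_r$ contains an open circuit surrounding $Q_r$. A left-right crossing of $[-4r,4r]\times[-r,r]$ joins every such circuit to $\partial Q_{4r}$. So, with probability at least $1-\eta_r$, there is an outermost such circuit $\Gamma$ and $\Gamma\leftrightarrow\partial Q_{4r}$.

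The event $\{\Gamma=\gamma,\ \gamma\leftrightarrow\partial Q_{4r}\}$ does not depend on the edges strictly inside $\gamma$. Given this event, these edges follow the FK-measure with $\gamma$ wired. This is also their law under $\Phi^w_{Q_{2r}}$ conditioned on all the other edges being open. By the FKG inequality, the conditional probability that $0\leftrightarrow\gamma$ is therefore at least $\theta_{2r}$. Summing over $\gamma$ gives
$$\Phi[0\leftrightarrow\partial Q_{4r}]\ge(1-\eta_r)\theta_{2r}.\tag{10}$$

The choice of $r_0$ ensures that $\sum_{j\ge0}\eta_{2^jr}\le2\eta_r\le\delta/5$. Since $\theta_{2r}\ge\theta$, the first claim follows from (10).

By (5), the left side of (10) is at most $\theta_{4r}$. Applying this at the scales $r,2r,4r,\dots$ we get
$$\theta\ge\theta_{2r}\prod_{j\ge0}(1-\eta_{2^jr})\ge(1-\delta/5)\theta_{2r}.$$
The second claim follows because $(1-\delta/5)(1+\delta/4)\ge1$. $\square$

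The next lemma lets us cut a box into rectangles of unequal sizes, so that no sites are left over.

**Lemma 8.** *The mean density $\Phi^w_B[M_B]/|B|$ is nonincreasing in each side length of the rectangle $B$.*

*Proof.* Let $B$ have $\ell$ rows, and let $s_j$ be the sum of $\Phi^w_B[x\leftrightarrow\partial B]$ over row $j$. Define $s'_1,\dots,s'_{\ell+1}$ in the same way for the rectangle with one more row. This rectangle contains two translates of $B$, so (6) gives $s'_j\le s_j$ and $s'_{j+1}\le s_j$ for $1\le j\le\ell$. Hence, for every $i\le\ell$,
$$\sum_{j=1}^{\ell+1}s'_j\le\sum_{j=1}^is_j+\sum_{j=i}^\ell s_j=\sum_{j=1}^\ell s_j+s_i .$$
Averaging over $i$ gives $\sum_j s'_j\le\frac{\ell+1}\ell\sum_j s_j$. Columns are treated in the same way. $\square$

### 3.3. Control of the fluctuations

We use Hoeffding's bound [15]: a centred variable $X$ with values in an interval of length $b$ satisfies $E[e^{sX}]\le e^{s^2b^2/8}$. The splitting into classes below is a standard device [15, 16].

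**Lemma 9.** *Let $\Phi\in\mathcal{FK}(\Lambda,p)$. Let $(B_i)$ be a finite family of rectangles in $\Lambda$ which splits into $k$ classes, each made of pairwise disjoint rectangles. Let $Y_i$ be an increasing function of the edges of $B_i$, with values in $[0,b_i]$. For $t>0$, both*
$$\Phi\Big[\sum_iY_i\ge\sum_i\Phi^w_{B_i}[Y_i]+t\Big]\qquad\text{and}\qquad\Phi\Big[\sum_iY_i\le\sum_i\Phi^f_{B_i}[Y_i]-t\Big]$$
*are at most $\exp\big(-2t^2/(k\sum_ib_i^2)\big)$.*

*Proof.* Put $X_i=Y_i-\Phi^w_{B_i}[Y_i]$ in the first case and $X_i=\Phi^f_{B_i}[Y_i]-Y_i$ in the second. By (5) and Hoeffding's bound,
$$\forall s>0\qquad\Phi[e^{sX_i}\mid\text{edges not in }B_i]\le e^{s^2b_i^2/8}.$$
Within a class $J$ these bounds multiply, by successive conditioning. Hölder's inequality then gives
$$\Phi\big[e^{s\sum_iX_i}\big]\le\prod_J\Phi\big[e^{ks\sum_{i\in J}X_i}\big]^{1/k}\le\exp\Big(\frac{ks^2}8\sum_ib_i^2\Big).$$
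Apply Markov's inequality with $s=4t/(k\sum_ib_i^2)$. $\square$

## 4. Proof of the theorems

We first record an elementary implication. For $a>1$, $0<\alpha\le1$ and $c=c(a,\alpha)$ large enough,
$$n^\alpha\varepsilon^a>c\quad\Longrightarrow\quad\varepsilon n^\alpha>c^{1/a}n^{\alpha(1-1/a)}\ge3000\log n.\tag{11}$$
Note also that (1) forces $M>160$.

**Proof of Theorem 1.** Let $r=\lfloor M/10\rfloor$, so that $M/12\le r\le n/10$. By Corollary 6 and (1),
$$\Phi[G(\Lambda(n),r)^c]\le100\,n^3e^{-\varepsilon M/3}\le n^{10}e^{-\varepsilon M/3}\le e^{-\varepsilon M/5}.$$
It remains to check that $G(\Lambda(n),r)\subset R(\Lambda(n),M)$.

On $G(\Lambda(n),r)$ the box is crossed in both directions, so $C^*$ exists. Let $\gamma$ be an open path of $\Lambda(n)$ that visits at least $r$ rows. The rectangle formed by these rows of $\Lambda(n)$ has an open left-right crossing. This crossing meets $\gamma$, and it also meets a top-bottom crossing of $\Lambda(n)$. Hence $\gamma\subset C^*$. The same holds for paths that visit at least $r$ columns, and so for every open path of diameter at least $M$.

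A sub-box of diameter at least $M$ has at least $r$ rows and $r$ columns, so it is crossed in both directions. The two crossings meet, and they lie in $C^*$ by the previous paragraph. This proves the first statement.

The second statement is the case $M=n$, which satisfies (1) by (11) with $\alpha=1$. $\square$

**Proof of Theorem 2.** We first bound $m_{\sup}$. It is nonincreasing in $\delta$, so for this purpose we may assume $\delta\le1$. Let $r=\lceil r_0\rceil$. All but at most $8rn$ sites $x\in\Lambda(n)$ satisfy $x+Q_{2r}\subset\Lambda(n)$. By (6) and Proposition 7,
$$n^{-2}\,\Phi^w_{\Lambda(n)}[M_{\Lambda(n)}]\le\theta_{2r}+8r/n\le(1+\delta/2)\theta\qquad\text{if }n\ge32r/(\delta\theta).$$
With (9), this gives $m_{\sup}(\delta,p)\le C(\delta)\varepsilon^{-9/8}\log(1/\varepsilon)$.

Now let $\delta>0$ be arbitrary and let $n\ge m=m_{\sup}(\delta,p)$. As in [5], we use the subadditivity of $M_\Lambda$. Cut each side of $\Lambda(n)$ into intervals whose lengths lie in $[m,2m]$. This partitions $\Lambda(n)$ into rectangles $B_i$, and
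$$M_{\Lambda(n)}\le\sum_iM_{B_i},\qquad\sum_i|B_i|^2\le4m^2n^2,\qquad\sum_i\Phi^w_{B_i}[M_{B_i}]\le(1+\delta/2)\theta n^2.$$
The last inequality comes from Lemma 8 and the definition of $m$. Lemma 9, with $Y_i=M_{B_i}$, $k=1$ and $t=\delta\theta n^2/2$, yields (2).

Finally, let $a>9/8$. Then $\varepsilon^am\to0$ as $p\downarrow p_c$, so $n>c\,\varepsilon^{-a}$ eventually implies $n\ge m$. By (2) and (9), the normalized logarithm is at most $-\delta^2/(8\varepsilon^{2a}m^2)$, which tends to $-\infty$. $\square$

*Remark.* The hypothesis $n>8m_{\sup}/\delta$ does not suffice for all $\delta$. Take $\delta=1/(2\theta)$ and let $p\downarrow p_c$. Then $\delta\to\infty$. On the other hand $m_{\sup}$ stays bounded, because $(1+\delta/2)\theta>1/4$, the mean density increases with $p$, and $\theta\to0$. So $n=1$ eventually satisfies that hypothesis, whereas $W(\Lambda(1),\delta)^c$ has probability one.

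**Proof of Theorem 3.** Let $r=\lceil M/4\rceil$, so that $10r+1\le3M$. The assumptions on $M$ give $\delta\varepsilon\ge1/n$, and hence
$$\varepsilon r_0\le\log(40000\,n^3)\le25\log n\le\varepsilon r.$$
Thus Proposition 7 applies.

Let $I$ be the set of sites $x$ such that $B_x=x+Q_{5r}$ lies in $\Lambda(n)$. For $x\in I$, let $Y_x$ be the indicator of $\{x\leftrightarrow x+\partial Q_{4r}\}$. We have $|I|=(n-10r)^2\ge(1-\delta/5)n^2$, so
$$\sum_{x\in I}\Phi^f_{B_x}[Y_x]\ge(1-\delta/5)^2\theta n^2\ge(1-\delta/2)\theta n^2 .$$
On $R(\Lambda(n),M)$, every $x\in I$ with $Y_x=1$ belongs to $C^*$. Therefore
$$\Phi[V(\Lambda(n),\delta)^c]\le\Phi[R(\Lambda(n),M)^c]+\Phi\Big[\sum_{x\in I}Y_x\le(1-\delta)\theta n^2\Big].$$
Theorem 1 bounds the first term. For the second, group the sites according to their coordinates modulo $10r+1$. This gives $k\le9M^2$ classes of disjoint boxes, and Lemma 9 with $t=\delta\theta n^2/2$ completes the proof of (3).

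To prove (4), choose $c$ so that (11) holds and so that $n^\alpha>c$ implies $40\log n\le n^{1-\alpha}$. There are two cases.

- If $\delta\varepsilon n\ge3000\log n$, take $M=\min(n^\alpha,\delta n)/30$. It satisfies the assumptions of (3), and $\delta n^\alpha/30\le M\le n^\alpha/30$. Then (3) and (9) give (4).
- If $\delta\varepsilon n<3000\log n$, then $\delta\varepsilon n^\alpha/150\le1/2$, and $\delta n^{1-\alpha}\le1$ by (11). The right side of (4) is then at least $e^{-1/2}+e^{-1/4}>1$.

For the last statement, $\varepsilon n^\alpha\to\infty$ by (11). Moreover $\varepsilon^{1/4}n^{2-2\alpha}\ge c^{1/(4a)}n^{2-2\alpha-\alpha/(4a)}$, and this exponent is positive when $\alpha<(1+\frac1{8a})^{-1}$. $\square$

## Appendix A

We prove Proposition 4. The algebra is that of Kaufman [18] and of Schultz, Mattis and Lieb [22]. We need only a gap, so the min-max principle replaces their diagonalization. Norm bounds are used in a similar spirit for the Kac–Ward matrix in [17].

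By symmetry, we may assume that $|y-z|_\infty$ is the horizontal distance between $y$ and $z$. Place $S$ in a strip $\mathbb Z\times\{1,\dots,L\}$. Let $g$ be the two-point function of the strip, defined as the increasing limit over rectangles with free boundary conditions. It suffices to bound $g$, and we begin with two sites of the bottom row.

**The transfer matrix.** On the space of real functions of $\sigma\in\{-1,1\}^L$, let $Z_j$ be multiplication by $\sigma_j$ and let $X_j$ flip $\sigma_j$. Set
$$H_0=Z_1,\qquad H_{2j-1}=X_j\quad(1\le j\le L),\qquad H_{2j}=Z_jZ_{j+1}\quad(1\le j<L).$$
These are symmetric involutions. Two of them anticommute if their indices differ by one, and they commute otherwise.

Since $\tanh K=e^{-2\beta}$, the one-spin kernel $e^{\beta\sigma\sigma'}$ is proportional to $e^{KX}$. The column-to-column transfer matrix is therefore proportional to $T_2T_1T_2$, where
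$$T_1=\exp\Big(K\sum_{j=1}^LH_{2j-1}\Big),\qquad T_2=\exp\Big(\frac\beta2\sum_{j=1}^{L-1}H_{2j}\Big).$$
This matrix is symmetric and positive definite, and its entries are positive. Let $T$ be its multiple with largest eigenvalue $1$. By the Perron–Frobenius theorem, $T^N$ converges to the projection on a positive unit vector $\Omega$. With $u=T_2\mathbf 1$, we get for $k\ge0$
$$g\big((0,1),(k,1)\big)=\lim_{N\to\infty}\frac{(u,T^NZ_1T^kZ_1T^Nu)}{(u,T^{2N+k}u)}=(Z_1\Omega,T^kZ_1\Omega).\tag{12}$$

**Reduction to dimension $2L$.** For $1\le i\le2L$, put $c_i=H_{i-1}\cdots H_1H_0$. For $j\ge1$, the operator $H_j$ anticommutes with $c_j$ and $c_{j+1}$, and it commutes with the other $c_i$. Moreover $H_jc_j=c_{j+1}$ and $H_jc_{j+1}=c_j$. Conjugation by $e^{tH_j}$ thus acts as follows, and fixes the other $c_i$:
$$c_j\mapsto\cosh(2t)\,c_j+\sinh(2t)\,c_{j+1},\qquad c_{j+1}\mapsto\sinh(2t)\,c_j+\cosh(2t)\,c_{j+1}.$$
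For $v\in\mathbb R^{2L}$ write $c(v)=\sum_iv_ic_i$. Then
$$Tc(v)T^{-1}=c(Pv),\qquad P=e^{\beta A_2}e^{2KA_1}e^{\beta A_2}.\tag{13}$$
Here $A_1$ exchanges the basis vectors $e_{2j-1}$ and $e_{2j}$ for $j\le L$. The matrix $A_2$ exchanges $e_{2j}$ and $e_{2j+1}$ for $j<L$, and sends $e_1$ and $e_{2L}$ to $0$. Both matrices are symmetric, so $P$ is symmetric and positive definite.

**The gap.** The matrix $A_1$ has eigenvalues $\pm1$, with eigenspaces $E_\pm$ of dimension $L$. For $v\in e^{-\beta A_2}E_\pm$ we have
$$(v,Pv)=e^{\pm2K}|e^{\beta A_2}v|^2 .$$
Since $\|A_2\|\le1$, the quantity $|e^{\beta A_2}v|^2$ lies between $e^{-2\beta}|v|^2$ and $e^{2\beta}|v|^2$. By the min-max principle, $P$ has $L$ eigenvalues at least $e^{\mu}$ and $L$ eigenvalues at most $e^{-\mu}$, where $\mu=2(K-\beta)>0$.

If $Pv=\rho v$, then (13) gives $Tc(v)\Omega=\rho\,c(v)\Omega$. When $\rho>1$ this forces $c(v)\Omega=0$, because $T$ has no eigenvalue above $1$. Now expand $e_1$ in eigenvectors of $P$. The unit vector $Z_1\Omega=c(e_1)\Omega$ is then a sum of eigenvectors of $T$ whose eigenvalues are at most $e^{-\mu}$. By (12),
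$$g\big((0,1),(k,1)\big)\le e^{-\mu k}.\tag{14}$$

**From the bottom row to arbitrary sites.** Let $y=(0,i)$ and $z=(k,j)$ with $k\ge0$, and put $b=g((0,1),y)>0$. Consider the chain
$$(0,1),\ (0,i),\ (k,j),\ (2k,i),\ (3k,j),\ \dots,\ (2Nk,i),\ (2Nk,1).$$
The function $g$ is invariant under horizontal translations and under reflections in the columns. The Griffiths inequality along the chain, together with (14), gives
$$b^2g(y,z)^{2N}\le g\big((0,1),(2Nk,1)\big)\le e^{-2N\mu k}.$$
Taking $2N$-th roots and letting $N\to\infty$, we obtain $g(y,z)\le e^{-\mu k}$. $\square$
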